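# A monotone iteration for constant Q-curvature metrics on $\mathbb R^3$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jin, Maalaoui, Martinazzi and Xiong proved that $(-\Delta)^{3/2}u=2e^{3u}$ has a smooth solution on $\mathbb R^3$ of every volume $V\in(0,2\pi^2)$. We give a short constructive proof. The natural fixed-point map preserves the order of radial derivatives, so its iterates, started at the round sphere, increase to a solution. No functional inequality, compactness theorem, fixed-point theorem or blow-up analysis is needed. We also give self-contained proofs of the accompanying classification theorems, and show that the radial solution of each such volume is unique up to dilation.

## 1. Introduction

Consider the problem

$$
(-\Delta)^{3/2}u=2e^{3u}\ \text{ in }\mathbb R^3,\qquad V=\int_{\mathbb R^3}e^{3u}\,dx<\infty. \tag{P}
$$

As in [JMMX], the equation $(-\Delta)^{3/2}u=F$ means that $\Delta u$ belongs to $L_{1/2}:=L^1\big((1+|x|^4)^{-1}dx\big)$ and that

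$$
\int(-\Delta u)\,(-\Delta)^{1/2}\varphi=\int F\varphi\qquad\text{for every Schwartz function }\varphi .
$$

The left side converges by the standard bound $|(-\Delta)^{1/2}\varphi|\le C(1+|x|^4)^{-1}$. The *spherical* solutions of (P) are the functions $\log\frac{2\lambda}{1+\lambda^2|x-x_0|^2}$. They have volume $|\mathbb S^3|=2\pi^2$.

Our main purpose is a simpler proof of the following theorem.

**Theorem 1** ([JMMX, Theorem 1]). *For every $V\in(0,2\pi^2)$, problem (P) has a solution $u\in C^\infty(\mathbb R^3)$ of volume $V$.*

### Previous proofs

We know of three approaches.

1. **Minimization on the sphere.** This is the method of [JMMX], adapted from the work of Chang and Chen [CC] in even dimensions. It uses Beckner's sharp inequality, compactness of $u\mapsto e^u$ on $H^{3/2}(\mathbb S^3)$, Branson's intertwining identity and fractional Schauder estimates. Hyder [H] extended it to all odd dimensions $n\ge3$, with prescribed polynomial behaviour at infinity.

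2. **The Leray–Schauder theorem.** Following Wei and Ye [WY], Hyder, Mancini and Martinazzi [HMM, Section 4] find radial solutions as fixed points, also for singular weights. Their a priori bound uses a blow-up argument, elliptic estimates, a Liouville theorem and a Pohozaev identity.

3. **Statistical mechanics.** Kiessling [K, Section 5] points out that the mean-field limit of a logarithmic gas gives solutions in every dimension. Direct minimization of the corresponding free energy needs an inequality of logarithmic Hardy–Littlewood–Sobolev type, weak compactness, lower semicontinuity and a derivation of the Euler–Lagrange equation.

### What is new

We use the fixed-point map of [HMM], up to normalization. The new observation is that **this map preserves the order of radial derivatives, and the round sphere is a subsolution for that order**. Theorem 1 then follows by dominated convergence. Section 2 contains the whole proof, including regularity and the weak formulation.

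Monotone iteration is classical. Comparison of radial mass distributions is familiar for Keller–Segel equations: see [BKLN] in the plane, and [KY] for kernels whose Laplacian is radially decreasing. Our comparison lemma is a stationary relative of those principles.

For completeness we also prove the other three main results of [JMMX], collected in the next statement. For $f\in L^1\cap L^\infty_{\rm loc}$ put

$$
Lf(x)=\frac1{\pi^2}\int_{\mathbb R^3}\log\frac{|y|}{|x-y|}\,f(y)\,dy .
$$

**Theorem 2** ([JMMX, Theorems 2–4]). *Let $u$ be a smooth solution of (P), and put $v=L(e^{3u})$ and $\alpha=V/\pi^2$. Then $p=u-v$ is a polynomial of degree $0$ or $2$ that is bounded above, and*

$$
v(x)=-\alpha\log|x|+o(\log|x|),\qquad \nabla v(x)\to0,\qquad\nabla^2v(x)\to0\qquad(|x|\to\infty).
$$

*The following are equivalent:*

- *(i) $u$ is spherical;*
- *(ii) $p$ is constant;*
- *(iii) $\Delta u\to0$ at infinity;*
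- *(iv) $u=o(|x|^2)$ at infinity;*
- *(v) the scalar curvature of $g_u=e^{2u}|dx|^2$ is bounded below at infinity;*
- *(vi) the stereographic pull-back of $g_u$ extends to a Riemannian metric on $\mathbb S^3$.*

*If $u$ is not spherical, then $V<2\pi^2$ and $\Delta u$ tends to a negative constant at infinity.*

The proof, in Section 3, shortens known arguments, which are credited there. It does not invoke the results of [Lin], [M] and [X] on which [JMMX] relies.

The comparison lemma also gives a uniqueness statement, which we have not found in the literature. For related uniqueness results see [AL] (dimension one) and [LLWY] (singular equations, with constant polynomial part).

**Theorem 3.** *For each $V\in(0,2\pi^2)$, the smooth radial solution of (P) with volume $V$ is unique up to the dilations $u_\lambda(x)=u(\lambda x)+\log\lambda$.*

## 2. Proof of Theorem 1

### 2.1. Three standard facts about $L$

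**(a) Regularity.** *We have $Lf\in C^2$, $Lf(0)=0$ and*

$$
-\Delta Lf(x)=\frac1{\pi^2}\int\frac{f(y)}{|x-y|^2}\,dy. \tag{1}
$$

*If $f\in C^k$, then $Lf\in C^{k+2}$.*

Split $f$ with a smooth cutoff equal to $1$ on a large ball. The far part contributes a function that is smooth in that ball. For the compactly supported part, put $k$ derivatives on it and two on the kernel, using $\log|x|\in W^{2,1}_{\rm loc}(\mathbb R^3)$ and $\Delta\log|x|=|x|^{-2}$.

**(b) Fundamental solution.** *For every polynomial $p$ of degree at most $2$, we have $(-\Delta)^{3/2}(Lf+p)=2f$.*

The integral $\int|x-y|^{-2}(1+|x|^4)^{-1}dx$ is bounded in $y$, so (1) gives $\Delta Lf\in L_{1/2}$. Let $\psi=(-\Delta)^{1/2}\varphi$. The Fourier transform of $|x|^{-2}$ is $2\pi^2/|\xi|$, so $|x|^{-2}*\psi=2\pi^2\varphi$. Fubini's theorem now gives $\int(-\Delta Lf)\psi=2\int f\varphi$. Finally, $\Delta p$ is constant and $\int\psi=\hat\psi(0)=0$.

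**(c) The sphere.** *Let $w=-\log(1+|x|^2)$ and $\sigma=8e^{3w}$. Then $\int\sigma=2\pi^2$ and $L\sigma=w$.*

If $\xi,\eta\in\mathbb S^3$ project stereographically to $x,y$, then $d\eta=\sigma(y)\,dy$ and $|\xi-\eta|=2|x-y|\,e^{(w(x)+w(y))/2}$. Hence $\int\sigma=2\pi^2$, and

$$
\int_{\mathbb S^3}\log|\xi-\eta|\,d\eta=\pi^2\big(w(x)-L\sigma(x)\big)+\text{const}.
$$

The left side does not depend on $\xi$, by rotation invariance. Both $w$ and $L\sigma$ vanish at $0$, so they are equal.

### 2.2. Comparison

A prime denotes the derivative of a radial function with respect to $r=|x|$.

**Lemma.** *Let $f,g$ be positive, continuous, integrable radial functions. Then $(Lf)'\le0$. Moreover $(Lg)'\le(Lf)'$ in each of the following cases:*

- *(A) $f\le g$;*
- *(B) $\int f=\int g$, and $g/f$ is nonincreasing in $r$.*

*Proof.* Fix $r>0$. The function $Lf$ is radial, so integrating (1) over $B_r$ gives

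$$
-4\pi r^2\,(Lf)'(r)=\frac1{\pi^2}\int k(|y|)\,f(y)\,dy,
$$

where

$$
k(|y|)=\int_{B_r}\frac{dx}{|x-y|^2}=\int_0^\infty|B_r\cap B_t(y)|\,\frac{2\,dt}{t^3}.
$$

Since $k>0$, we obtain the first assertion and case (A).

The overlap of two balls does not increase as their centres move apart, so $k$ is nonincreasing. In case (B), the equality of the integrals forces $g/f=1$ at some radius $s$. Then $g-f$ and $k(|y|)-k(s)$ are both nonnegative for $|y|\le s$, and both nonpositive for $|y|\ge s$. Therefore

$$
\int k(|y|)\,(g-f)\,dy=\int\big(k(|y|)-k(s)\big)(g-f)\,dy\ge0. \qquad\square
$$

### 2.3. The iteration

Since $0<V<\int\sigma$, the intermediate value theorem gives $a>0$ such that

$$
\int\sigma\,e^{-3a|x|^2}\,dx=V .
$$

For a radial $C^1$ function $v$ with $v(0)=0$ and $v'\le0$, define

$$
f_v=c_v\,e^{3(v-a|x|^2)},\qquad Tv=Lf_v ,
$$

where the constant $c_v>0$ is chosen so that $\int f_v=V$. By (a) and the Lemma, $T$ maps this class of functions into itself. It has two further properties.

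- **If $v'\le\tilde v'$, then $(Tv)'\le(T\tilde v)'$.** Indeed, $f_v/f_{\tilde v}$ is nonincreasing, so case (B) applies.
- **We have $w'\le(Tw)'$.** Indeed, the choice of $a$ gives $f_w=\sigma e^{-3a|x|^2}\le\sigma$. Since $L\sigma=w$, case (A) applies.

Put $v_j=T^jw$. By induction, $v_j'\le v_{j+1}'\le0$. Integrating from the origin gives

$$
w=v_0\le v_1\le v_2\le\dots\le0 .
$$

Thus $v_j$ increases pointwise to a function $v\le0$, and $c_{v_j}$ decreases from $c_w=8$ to a limit $c$. In particular $f_{v_j}\le8e^{-3a|x|^2}$. Dominated convergence in $v_{j+1}=Lf_{v_j}$ and in $\int f_{v_j}=V$ gives

$$
v=Lf,\qquad\int f=V,\qquad\text{where } f=c\,e^{3(v-a|x|^2)} .
$$

So $c>0$, and repeated use of (a) shows that $v$ is smooth. The function

$$
u=Lf-a|x|^2+\tfrac13\log c
$$

satisfies $e^{3u}=f$. By (b), it is a smooth solution of (P) of volume $V$. This proves Theorem 1. $\blacksquare$

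## 3. Proof of Theorem 2

Write $f=e^{3u}$, so that $v=Lf$ and $p=u-v$.

### Step 1. The polynomial

By (b), the function $q=\Delta p\in L_{1/2}$ satisfies $\int q\,(-\Delta)^{1/2}\varphi=0$ for every Schwartz function $\varphi$. Its Fourier transform is therefore supported at the origin, so $q$ is a polynomial. Since it lies in $L_{1/2}$, it is constant.

Thus $h=p-q|x|^2/6$ is harmonic. By the mean value property, $p(x)$ differs from the average of $p$ over $B_1(x)$ by a fixed constant.

The inequality $|x-y|\le(1+|x|)(1+|y|)$ gives

$$
v(x)\ge-\alpha\log(1+|x|)-C. \tag{2}
$$

Since $u\le e^{3u}=f$, we get $p\le f+\alpha\log(1+|x|)+C$. Averaging over $B_1(x)$ yields

$$
p(x)\le\alpha\log(2+|x|)+C. \tag{3}
$$

In particular $h\le C(1+|x|^2)$. By the classical one-sided Liouville theorem for harmonic functions, $h$ is a polynomial of degree at most $2$, and hence so is $p$.

Diagonalize the quadratic part of $p$. By (3), it has no positive eigenvalue, and $p$ has no linear term along its kernel. In suitable orthonormal coordinates, therefore,

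$$
p(x)=c-\sum_{i=1}^3a_i(x_i-z_i)^2,\qquad a_i\ge0. \tag{4}
$$

### Step 2. Asymptotics

We use the Jensen argument of Brezis and Merle [BM], as in [M] and [HMM].

Fix $0<\varepsilon<\min(1/3,\alpha/2)$, and choose $R$ with $\int_{|y|>R}f=\pi^2\varepsilon$. Let $\nu$ be the probability measure $(\pi^2\varepsilon)^{-1}f\,1_{\{|y|>R\}}\,dy$. We have

$$
L(f1_{B_R})=-(\alpha-\varepsilon)\log(1+|x|)+O(1),\qquad \frac{|y|}{|x-y|}\le(1+|x|)\max\Big(1,\frac1{|x-y|}\Big).
$$

Consequently

$$
v(x)\le-(\alpha-2\varepsilon)\log(1+|x|)+C_\varepsilon+Z(x),\qquad Z(x)=\varepsilon\int\log^+\frac1{|x-y|}\,d\nu(y). \tag{5}
$$

Since $p$ is bounded above and $6\varepsilon<2$, Jensen's inequality gives

$$
f(x)^2\le C_\varepsilon e^{6Z(x)}\le C_\varepsilon\int\big(1+|x-y|^{-2}\big)\,d\nu(y).
$$

The norms $\|f\|_{L^2(B_1(x))}$ are therefore bounded in $x$. By Cauchy–Schwarz, $Z(x)\le C\|f\|_{L^2(B_1(x))}$, so $Z$ is bounded. As $\varepsilon$ is arbitrarily small, (2) and (5) give $v=-\alpha\log|x|+o(\log|x|)$.

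In particular $f\to0$ at infinity. For $\ell=1,2$, it follows by dominated convergence that

$$
|\nabla^\ell v(x)|\le C\int\frac{f(y)\,dy}{|x-y|^\ell}\le C\sup_{B_1(x)}f+C\int\min\big(1,|x-y|^{-1}\big)f(y)\,dy\longrightarrow0 .
$$

### Step 3. The volume

We derive the Pohozaev identity of [X] by symmetrization. Let $\chi\in C_c^\infty$ be radial, nonincreasing and equal to $1$ near $0$. With $z$ as in (4), put $X(x)=\chi(x/R)(x-z)$. These vector fields are uniformly Lipschitz for $R\ge1$.

Insert $\nabla f=3f(\nabla v+\nabla p)$ into $\int\operatorname{div}(fX)=0$, and symmetrize the term containing $\nabla v$. This gives

$$
\frac13\int f\operatorname{div}X-\frac1{2\pi^2}\iint\frac{(X(x)-X(y))\cdot(x-y)}{|x-y|^2}f(x)f(y)\,dx\,dy=2\int\chi(x/R)\,(c-p)f .
$$

Let $R\to\infty$, using dominated convergence on the left and monotone convergence on the right. We obtain

$$
V-\frac{V^2}{2\pi^2}=2\int(c-p)f .
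$$

By (4), $V=2\pi^2$ if $p$ is constant, and $V<2\pi^2$ otherwise.

### Step 4. If $p$ is constant, then $u$ is spherical

This implication is due to Xu [X]. We prove it by the method of moving spheres [LZ].

**The Kelvin transform.** Here $\alpha=2$. Hence $f\le C(1+|x|)^{-5}$ and $u=\text{const}-\pi^{-2}\log|\cdot|*f$. Put

$$
x^*=x/|x|^2,\qquad U(x)=u(x^*)-2\log|x| .
$$

Then $e^{3U}=|x|^{-6}f(x^*)\le C\min(|x|^{-1},|x|^{-6})$. Change variables $y\mapsto y^*$ in the formula for $u(x^*)$. Using $|x^*-y^*|=|x-y|/(|x||y|)$ and $V=2\pi^2$, we find

$$
U=\text{const}-\pi^{-2}\log|\cdot|*e^{3U}.
$$

By the bound on $e^{3U}$ and Cauchy–Schwarz, $U$ is bounded near $0$. So $e^{3U}$ is bounded, and by (a), $U$ extends to a $C^2$ function on $\mathbb R^3$.

**An integral identity.** For $\lambda>0$, with dilations written as in Theorem 3, put $D_\lambda=U_{1/\lambda}-u_\lambda$. Explicitly,

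$$
D_\lambda(x)=U(x/\lambda)-u(\lambda x)-2\log\lambda=u(\lambda x^*)-u(\lambda x)-2\log|x|. \tag{6}
$$

This function vanishes on $\partial B_1$. Moreover $D_\lambda=Lg+\text{const}$, where $g=e^{3U_{1/\lambda}}-e^{3u_\lambda}$. The function $g$ has the same sign as $D_\lambda$, and $g(y^*)=-|y|^6g(y)$.

Map the exterior of $B_1$ onto $B_1$ by inversion, and use $|y|^2|x-y^*|^2=|x-y|^2+(1-|x|^2)(1-|y|^2)$. For $|x|\le1$ this gives

$$
D_\lambda(x)=\frac1{2\pi^2}\int_{B_1}\log\Big(1+\frac{(1-|x|^2)(1-|y|^2)}{|x-y|^2}\Big)\,g(y)\,dy. \tag{7}
$$

There is no additive constant, because both sides vanish when $|x|=1$.

**Starting.** By Step 2, $M=\sup|\nabla u|$ is finite. For $M\lambda\le r=|x|\le1$, the second expression in (6) gives

$$
D_\lambda\ge2(1-r)-M\lambda(r^{-1}-r)\ge0 .
$$

For $r\le M\lambda$ and $\lambda\le1$, the first expression gives $D_\lambda\ge-C-2\log\lambda$. So $D_\lambda\ge0$ on $B_1$ when $\lambda$ is small.

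**Stopping.** Since $D_\lambda(0)\to-\infty$ as $\lambda\to\infty$, there is a largest $\lambda$ for which $D_\lambda\ge0$ on $B_1$. We claim that $D_\lambda\equiv0$ on $B_1$ for this $\lambda$.

Suppose not. The logarithm in (7) is at least $(1-|x|)(1-|y|)/8$, so $D_\lambda\ge\delta(1-|x|)$ for some $\delta>0$. As $\mu\to\lambda$, we have $D_\mu\to D_\lambda$ in $C^1(\overline{B_1})$, and all these functions vanish on $\partial B_1$. Hence $D_\mu\ge0$ on $B_1$ for some $\mu>\lambda$, a contradiction.

**Conclusion.** Put $A=U(0)$ and $b=\nabla U(0)$, so that

$$
u(y)=-2\log|y|+A+b\cdot y^*+O(|y|^{-2})\qquad(|y|\to\infty). \tag{8}
$$

The equations $D_\lambda(0)=0$ and $\nabla D_\lambda(0)=0$ give

$$
b=\lambda^2\nabla u(0)=e^{A-u(0)}\nabla u(0).
$$

Apply this to the translate $u(\cdot+x)$, which is again a solution with constant polynomial part. Its coefficients in (8) are $A$ and $b-2x$. Therefore

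$$
\nabla e^{A-u}(x)=2x-b\qquad\text{for all }x .
$$

So $e^{A-u}=|x-b/2|^2+d$ for some $d>0$, and $u$ is a spherical solution plus a constant. The constant is zero because $V=2\pi^2$.

### Step 5. The remaining equivalences

Spherical solutions plainly satisfy (iii)–(vi), and Step 4 shows that (ii) implies (i). It remains to show that (iii)–(vi) all fail when $p$ is not constant.

Say $a_1>0$ in (4). By Step 2, $\Delta u\to-2\sum a_i<0$, so (iii) fails. Along the ray $x=z+te_1$, $t\to\infty$, we have $u\sim-a_1t^2$ and $|\nabla u|\to\infty$. Thus (iv) fails.

On the same ray, the scalar curvature $-2e^{-2u}(2\Delta u+|\nabla u|^2)$ tends to $-\infty$, so (v) fails. The conformal factor of $g_u$ relative to the round metric is $e^{2u}(1+|x|^2)^2/4$. It tends to $0$ on the ray, so (vi) fails.

Finally, a non-spherical solution has nonconstant $p$. Hence $\Delta u$ has a negative limit, and $V<2\pi^2$ by Step 3. $\blacksquare$

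## 4. Proof of Theorem 3

Let $u$ and $\tilde u$ be smooth radial solutions with the same volume $V<2\pi^2$. By Theorem 2,

$$
u=L(e^{3u})-a|x|^2+\text{const}\qquad\text{for some }a>0,
$$

and $\tilde u$ has a representation of the same form. The dilation $u\mapsto u_\lambda$ preserves the volume and replaces $a$ by $a\lambda^2$. We may therefore assume that $u$ and $\tilde u$ have the same coefficient $a$.

Theorem 2 also gives a constant $M$ with $|u''|,|\tilde u''|\le M$, and hence $|u'|,|\tilde u'|\le Mr$. By the Lemma, $u_\lambda'\le-2a\lambda^2r$. So $u_\lambda'\le\tilde u'$ everywhere when $\lambda$ is large.

Let $\lambda$ be the least number in $[1,\infty)$ with this property. Case (B) of the Lemma, with $g=e^{3u_\lambda}$ and $f=e^{3\tilde u}$, improves the inequality to

$$
u_\lambda'\le\tilde u'-2a(\lambda^2-1)\,r .
$$

For $1\le\mu\le\lambda$ we have $|u_\mu'-u_\lambda'|\le2M\lambda(\lambda-\mu)\,r$. If $\lambda>1$, it follows that $u_\mu'\le\tilde u'$ for some $\mu\in[1,\lambda)$, contradicting the choice of $\lambda$.

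Thus $\lambda=1$ and $u'\le\tilde u'$. By symmetry $u'=\tilde u'$, and equality of the volumes gives $u=\tilde u$. $\blacksquare$
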